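\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathrm G}
\newcommand{\ga}{\mathbf G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\zZ}{\mathcal Z}
\newcommand{\sT}{\mathsf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\br}{\mathbf r}
\newcommand{\al}{\alpha}
\newcommand{\hH}{\widehat H}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Pic}{Pic}
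\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}

\title{Heights on compactifications of the Heisenberg group:\\
a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shalika and Tschinkel on height zeta
functions of bi-equivariant compactifications of the Heisenberg group. The only
harmonic analysis in it is the Fourier series of a smooth function on
$\R^3/\Z^3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Heisenberg group $\bG$ over $\Q$ consists of the matrices
$$
g(x,z,y)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
$$
A projective variety $X$ over $\Q$ containing $\bG$ as a dense open subset is a
\emph{bi-equivariant compactification} if left and right multiplication both
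extend to actions of $\bG$ on $X$. Suppose that $X$ is smooth, and let
$D_\al$, $\al\in\cA$, be the $\Q$-irreducible components of $D=X\setminus\bG$.
Their classes are a basis of $\Pic(X)$ and generate the effective cone
(Proposition~\ref{prop:pic}). For a line bundle $L$ write
$$
[L]=\sum_\al l_\al[D_\al],\qquad [-K_X]=\sum_\al\kappa_\al[D_\al].
$$
Thus $[L]$ is interior to the effective cone when all $l_\al$ are positive.
In that case put
\begin{itemize}
\item $a=a(L)=\max_\al \kappa_\al/l_\al$;
\item $\cB=\{\al\mid\kappa_\al=al_\al\}$ and $b=b(L)=\#\cB$;
\item $c(L)=\prod_{\al\in\cB}l_\al^{-1}$.
\end{itemize}
A smooth adelic metrization $\cL$ of $L$ defines a height $H$
(Definition~\ref{defn:metric}), and we set
$$
\zZ(s)=\sum_{\gamma\in\bG(\Q)}H(\gamma)^{-s},\qquad
N(B)=\#\{\gamma\in\bG(\Q)\mid H(\gamma)\le B\}.
$$
Our purpose is to give a simpler proof of the main theorem of \cite{ST1}.

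\begin{Theo}[Shalika--Tschinkel]\label{thm:main}
Suppose that $X$ is a smooth projective bi-equivariant compactification of
$\bG$, that $[L]$ is interior to the effective cone, and that $\cL$ is any
smooth adelic metrization of $L$. Then $\zZ(s)$ converges for $\Re(s)>a$, and
there are $\tau(\cL)>0$, $\epsilon>0$ and a function $h$ holomorphic on
$\Re(s)>a-\epsilon$ such that
$$
\zZ(s)=\frac{c(L)\tau(\cL)}{(s-a)^{b}}+\frac{h(s)}{(s-a)^{b-1}}.
$$
Moreover,
$$
N(B)\sim\frac{c(L)\tau(\cL)}{a\,(b-1)!}\,B^{a}(\log B)^{b-1}
\qquad(B\to\infty).
$$
\end{Theo}

\begin{remark}
We do not assume that $D$ has normal crossings or that its components are
geometrically irreducible. Corollary~\ref{coro:constant} gives a formula for
$\tau(\cL)$, which for $L=-K_X$ is Peyre's Tamagawa number \cite{Pe}.
\end{remark}

The proof rests on two observations. The first is the identity
\begin{equation}\label{eq:key}
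g(0,z',y')\cdot g(x,z,y)\cdot g(x',0,0)=g(x+x',\,z+z',\,y+y').
\end{equation}
It shows that ordinary addition of coordinates extends to $X$. In other words,
\emph{a bi-equivariant compactification of $\bG$ is an equivariant
compactification of the vector group $\ga^3$}. After a rescaling of the
coordinates, the finite part $H_\fin$ of the height is therefore
$\Z^3$-periodic, and
\begin{equation}\label{eq:fold}
\zZ(s)=\sum_{\br\in(\Q/\Z)^3}H_\fin(\br)^{-s}\,\Theta(s,\br),
\qquad
\Theta(s,\bx)=\sum_{\by\in\Z^3}H_\infty(\bx+\by)^{-s}.
\end{equation}
Expanding $\Theta$ in a Fourier series turns $\zZ$ into a sum of Euler
products, and this gives the meromorphic continuation.

Infinitely many of these products may contribute to the leading pole, so one
has to exclude cancellation among them. The second observation does this. For
real $s$ near $a$, the function $\Theta$ is bounded below by a positive
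constant. By \eqref{eq:fold}, $\zZ(s)$ is then at least a constant times the
single Euler product $\sum_\br H_\fin(\br)^{-s}$, which has a pole of order $b$.

Section~\ref{sect:geom} contains the geometry and Section~\ref{sect:height} the
properties of local heights. The Fourier expansion is carried out in
Section~\ref{sect:char}. In Section~\ref{sect:euler} we estimate the Euler
factors and finish the proof. Section~\ref{sect:example} illustrates the
formulas. Four classical theorems are quoted, each stated where it is used:
resolution of singularities, the Lang--Weil estimate, the continuation of
Dedekind zeta functions, and Delange's Tauberian theorem.

\medskip

Theorem~\ref{thm:main} is a case of the conjectures begun in \cite{FMT} and
refined in \cite{Pe,BT}. The proof in \cite{ST1} decomposes
$\mathsf L^2(\bG(\Q)\backslash\bG(\A))$ into irreducible representations. It
uses theta distributions, spherical functions, the harmonic oscillator and
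sup-norm bounds for eigenfunctions, and for the exact order of the pole for
general $L$ it refers to the argument of \cite{CLT}. The same method treats the
anticanonical height for all unipotent groups \cite{ST2} and Campana points for
the Heisenberg group \cite{Xi}. Recently Takloo-Bighash, Tanimoto and Tschinkel
\cite{TTT} obtained counting asymptotics in much greater generality, including
one-sided compactifications of unipotent groups. They proceed by an inductive
$\mathsf L^2$ argument on the adelic quotient, rather than by continuing the
zeta function. We know of no earlier use of \eqref{eq:key} in this problem.

Given \eqref{eq:key}, Theorem~\ref{thm:main} becomes a special case of the
theorem of Chambert-Loir and Tschinkel on vector groups \cite{CLT}. We do not
quote that theorem or its lemmas, but we owe to it the general plan: invariance
of the height, additive Fourier analysis, and integration over residue discs.
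We shorten that plan in three places. The archimedean estimates are read off
from the same function that gives the $p$-adic invariance. The local integrals
are never evaluated exactly, since only points meeting the boundary to first
order matter; such first contacts are also central in \cite{TTT}. Finally, the
lower bound for $\Theta$ replaces the second Poisson summation and the study of
height integrals over a subspace, by which positivity is proved in \cite{CLT}.
The comparison of translated heights behind this bound already appears in
\cite{CLT}, where it is used to justify convergence.

\section{Geometry}\label{sect:geom}

\begin{nota}
We identify $\bG$ with $\A^3$ by the three matrix entries, now written
$\bx=(x_1,x_2,x_3)$. The sign $+$ means addition of coordinates. Put
$$
\omega=dx_1\wedge dx_2\wedge dx_3,\qquad
f_\xi(\bx)=\xi_1x_1+\xi_2x_2+\xi_3x_3\quad(\xi\in\Z^3).
$$
Since $\bG$ is affine, the $D_\al$ are divisors.
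\end{nota}

\begin{prop}\label{prop:action}
Addition extends to an action $m:\ga^3\times X\to X$, and
$m^*D_\al=\ga^3\times D_\al$ for every $\al$.
\end{prop}

\begin{proof}
Let $(x',z',y')$ send $P\in X$ to $g(0,z',y')\cdot P\cdot g(x',0,0)$. This
defines a morphism $m$, which by \eqref{eq:key} restricts to addition on $\bG$.
The axioms of an action hold on a dense open set, hence everywhere. The action
preserves $\bG$, hence $D$. As $\ga^3$ is connected, it preserves each $D_\al$.
So the automorphism $(\by,P)\mapsto(\by,m(\by,P))$ of $\ga^3\times X$ preserves
the divisor $\ga^3\times D_\al$.
\end{proof}

The group law of $\bG$ has no further role. The next facts are known from
\cite{HT}.

\begin{prop}\label{prop:pic}
The $[D_\al]$ are a basis of $\Pic(X)$ and generate the effective cone. Every
nonzero polynomial $f$ has $\ord_{D_\al}(f)\le0$. Finally,
$\dv(\omega)=-\sum\kappa_\al D_\al$ and all $\kappa_\al\ge1$; in particular
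$a>0$.
\end{prop}

\begin{proof}
The classes form a basis because $\A^3$ has trivial Picard group and only
constant units. The polynomials vanishing along $D_\al$ form a vector space
stable under translations. If it were nonzero, repeated differences
$f(\bx+\by)-f(\bx)$ would produce a nonzero constant in it, which is absurd.
Thus $\ord_{D_\al}(f)\le 0$. A prime divisor meeting $\bG$ is cut out on $\bG$
by a polynomial $f$, so it is linearly equivalent to
$-\sum\ord_{D_\al}(f)D_\al$. This determines the cone.

The vector fields $\partial/\partial x_i$ extend to $X$ and are tangent to each
$D_\al$. Their exterior product $\omega^{-1}$ is therefore a section of $-K_X$
which vanishes along every $D_\al$ and nowhere on $\bG$.
\end{proof}

From now on $\sigma$ is a section of $L$ with divisor $\sum l_\al D_\al$. The
following reduction is also made in \cite{CLT,ST1}.

\begin{lemm}\label{lemm:snc}
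It suffices to prove Theorem~\ref{thm:main} when the $D_\al$ are smooth and meet
transversally.
\end{lemm}

\begin{proof}
By equivariant resolution of singularities \cite[Chapter 3]{Ko}, there is an
equivariant morphism $\pi:X'\to X$, an isomorphism over $\bG$, with $X'$ smooth
and projective and with boundary of this kind. The height on $\bG(\Q)$ defined
by $\pi^*\cL$ is $H$. Strict transforms keep their numbers $l_\al,\kappa_\al$.
An exceptional divisor $E$ lies over $D$, so $l_E>0$. Also
$$
a\dv(\pi^*\sigma)+\dv(\pi^*\omega)
=\pi^*\Big(\sum_\al(al_\al-\kappa_\al)D_\al\Big)+\dv(\det d\pi).
$$
The first term on the right is effective, and the second is effective and
contains $E$. Hence $al_E>\kappa_E$. So $a$, $\cB$ and $c(L)$ are unchanged.
\end{proof}

We assume henceforth that $D$ is of this kind.

\begin{nota}\label{nota:charts}
A \emph{chart} is an affine open set $W\subset X$ on which $L$ is trivial, with
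an \'etale map $t=(t_1,t_2,t_3):W\to\A^3$ such that each $D_\al$ meeting $W$ is
cut out by one of the coordinates, denoted $t_\al$. On a chart,
\begin{equation}\label{eq:chart}
\sigma=\prod_\al t_\al^{l_\al}\cdot(\text{generator of }L),\qquad
\omega=\prod_\al t_\al^{-\kappa_\al}\cdot(\text{unit})\,
dt_1\wedge dt_2\wedge dt_3.
\end{equation}
Fix a finite cover of $X$ by charts which includes, for each $\al$, a chart
$W_\al$ meeting $D_\al$ and no other component. Choose an integer $M\ge1$ such
that $X$, $L$, the $D_\al$, the cover, the identities \eqref{eq:chart} and the
equality $X\setminus D=\A^3$ extend over $\Z[1/M]$ with the same properties. We
use the same letters for these models, and we may replace $M$ by a multiple.

Let $R_\al$ be the coordinate ring of $W_\al$ over $\Z[1/M]$. It is a
Noetherian domain in which $t_\al$ is prime, and $x_i\in R_\al[1/t_\al]$. For
$\xi\ne0$ write
$$
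f_\xi=u_{\al,\xi}\,t_\al^{-d_\al(\xi)},\qquad
u_{\al,\xi}\in R_\al\setminus t_\al R_\al,
$$
and put $d_\al(0)=0$. The pole orders $d_\al(\xi)$ are nonnegative and at most
the largest pole order of the $x_i$. We arrange that all their nonzero values
divide $M$. Implied constants below never depend on $\xi$ or on the prime $p$.
\end{nota}

\begin{lemm}\label{lemm:zeros}
Let $k$ be the degree of $t:W_\al\to\A^3$. For each $\xi\neq0$ there is a
positive integer $q_\al(\xi)\ll|\xi|^k$ such that, for $p\nmid Mq_\al(\xi)$,
the function $u_{\al,\xi}$ has $O(p)$ zeros in $(D_\al\cap W_\al)(\F_p)$.
\end{lemm}

\begin{proof}
Write $R=R_\al$, $u=u_{\al,\xi}$, $d=d_\al(\xi)$, and let $t_\al=t_1$. The norm
of $f_\xi$ from $\Q(X)$ to $\Q(t)$ is a form of degree $k$ in $\xi$. By the
Cayley--Hamilton theorem it is divisible by $f_\xi$ in $\Q(X)[\xi]$. Since
$\Q(X)=R\otimes_{\Z[t]}\Q(t)$, we can clear denominators by a nonzero element
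of $\Z[t]$ and obtain
$$
Q(\xi,t)=f_\xi\cdot F(\xi),\qquad Q\in\Z[\xi,t],\quad F\in R[\xi].
$$
Now fix $\xi\in\Z^3\setminus\{0\}$. The norm of $f_\xi$ is nonzero, so
$Q(\xi,t)=t_1^jQ_0(t)$ with $Q_0\in\Z[t]$ and $Q_0(0,t_2,t_3)\neq0$. Then
$t_1^{j+d}Q_0=uF(\xi)$. As $t_1$ is prime and does not divide $u$, it follows
that $u$ divides $Q_0$ in $R$.

Let $q_\al(\xi)$ be the absolute value of a nonzero coefficient of
$Q_0(0,t_2,t_3)$. For $p\nmid Mq_\al(\xi)$ this polynomial is nonzero modulo
$p$ and of bounded degree, so it has $O(p)$ zeros in $\F_p^2$. Each zero of $u$
on $D_\al$ lies above one of them, and the fibres of $t$ have bounded size.
\end{proof}

\section{Height zeta function}\label{sect:height}

\begin{defn}\label{defn:metric}
A \emph{smooth adelic metrization} of $L$ consists of a norm $\|\cdot\|_v$ on
$L$ over $X(\Q_v)$ for each place $v$ of $\Q$. The norm of a nonvanishing local
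section must be $C^\infty$ if $v=\infty$ and locally constant if $v=p$, and for
almost all $p$ the norms must come from one integral model of $(X,L)$. Put
$$
H_v(\bx)=\|\sigma(\bx)\|_v^{-1}\qquad(\bx\in\Q_v^3).
$$
On $\Q^3$, put $H_\fin=\prod_pH_p$ and $H=H_\fin H_\infty$.
\end{defn}

\begin{prop}\label{prop:translate}
\textup{(1)} There is an integer $n_0\ge1$ such that $H_p(\bx+\by)=H_p(\bx)$
for all $p$, all $\bx\in\Q_p^3$ and all $\by\in n_0\Z_p^3$.

\textup{(2)} For every partial derivative $\partial$, of any order $\ge0$,
$$
\big|(\partial H_\infty^{-s})(\bx+\by)\big|\ll H_\infty(\bx)^{-\Re(s)},
$$
uniformly for $\bx\in\R^3$ and for $\by$ and $s$ in compact sets.
\end{prop}

\begin{proof}
Let $\pr:\ga^3\times X\to X$ be the projection. By
Proposition~\ref{prop:action}, $\pr^*\sigma$ and $m^*\sigma$ have the same
divisor. Their quotient is thus a nowhere vanishing regular section of
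$\pr^*L\otimes m^*L^{-1}$. Its norm $\rho_v$ is a positive function on
$\Q_v^3\times X(\Q_v)$, smooth for $v=\infty$ and locally constant for $v=p$.
It equals $1$ on $\{0\}\times X(\Q_v)$, and
$$
H_v(\bx+\by)=\rho_v(\by,\bx)\,H_v(\bx).
$$
For almost all $p$, the morphism $m$ and this trivialization extend over
$\Z_p$, so $\rho_p=1$ on $\Z_p^3\times X(\Q_p)$. For each remaining $p$, the
compactness of $X(\Q_p)$ gives $\rho_p=1$ on $p^j\Z_p^3\times X(\Q_p)$ for some
$j$. This proves (1). For (2), raise the displayed identity to the power $-s$
and differentiate in $\by$. The derivatives of $\rho_\infty^{-s}$ are bounded
because $X(\R)$ is compact.
\end{proof}

\begin{nota}
Replace the coordinates $\bx$ by $\bx/n_0$, and make the choices of
Notation~\ref{nota:charts} in the new coordinates. Then every $H_p$ is
$\Z_p^3$-periodic. Two models agree at almost all primes, so we may assume that
for $p\nmid M$ the metric comes from our model. In particular $H_p=1$ on
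$\Z_p^3$ for these $p$. Put
$$
w_\al=l_\al s-\kappa_\al,\qquad
\sT=\{s\mid\Re(w_\al)>-1/4\text{ for all }\al\}.
$$
The set $\sT$ is an open right half-plane containing $a$.
\end{nota}

\begin{lemm}\label{lemm:integrable}
For every place $v$, the integral of $|H_v^{-s}|$ over $\Q_v^3$ converges
locally uniformly for $s\in\sT$. If $p\nmid M$ and $W$ is one of our charts,
then on $W(\Z_p)$ we have
\begin{equation}\label{eq:measure}
H_p(\bx)^{-s}\,d\bx=\prod_\al|t_\al|_p^{w_\al}\,dt.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:chart}, on $W(\Q_v)$ we have
$H_v^{-s}d\bx=\phi_1^s\phi_2\prod|t_\al|_v^{w_\al}dt$, with $\phi_1,\phi_2$
positive and continuous. Both equal $1$ on $W(\Z_p)$ if $v=p\nmid M$. Now use
the compactness of $X(\Q_v)$ and the integrability of $|t|_v^{-1/4}$ near $0$.
\end{proof}

\section{Characters}\label{sect:char}

\begin{nota}
Let $\psi_\infty(x)=e^{-2\pi ix}$. Let $\psi_p$ be the character of
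$\Q_p/\Z_p$ equal to $e^{2\pi ix}$ on $\Z[1/p]$. Then
$\prod_p\psi_p(x)=e^{2\pi ix}$ for $x\in\Q$. For $\xi\in\Z^3$ put
$$
\hH_v(s,\xi)=\int_{\Q_v^3}H_v(\bx)^{-s}\psi_v(f_\xi(\bx))\,d\bx,
\qquad
\hH_\fin(s,\xi)=\prod_p\hH_p(s,\xi),
$$
where $\Z_p^3$ and $[0,1]^3$ have volume $1$. By Lemma~\ref{lemm:integrable},
each $\hH_v(s,\xi)$ is holomorphic on $\sT$, and bounded on compact subsets
uniformly in $\xi$.
\end{nota}

\begin{lemm}\label{lemm:theta}
Let $s$ range over a compact subset of $\sT$. The function $\Theta(s,\cdot)$ of
\eqref{eq:fold} is smooth on $\R^3/\Z^3$. Its Fourier coefficients are the
$\hH_\infty(s,\xi)$, and they are $O_n((1+|\xi|)^{-n})$ for every $n$. For real
$s$ we have $1\ll\Theta(s,\bx)\ll1$.
\end{lemm}

\begin{proof}
Proposition~\ref{prop:translate}(2) gives
$$
|\partial H_\infty^{-s}(\bx)|\ll
\int_{\bx+[0,1]^3}H_\infty(\by)^{-\Re(s)}\,d\by,
$$
and for real $s$ and $\partial=1$ it gives the reverse inequality too. Sum over
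the translates of $\bx$ by $\Z^3$. The cubes tile $\R^3$, over which the
integral converges. So the series $\Theta$ and its termwise derivatives
converge uniformly on $[0,1]^3$ and are bounded, and $\Theta\gg1$ for real $s$.
The Fourier coefficients are found by termwise integration, and they decay by
integration by parts on the torus.
\end{proof}

\begin{prop}\label{prop:expansion}
Let $s\in\sT$ and suppose that the product $\hH_\fin(\Re(s),0)$ converges. Then
$\zZ(s)$ converges absolutely and
\begin{equation}\label{eq:expansion}
\zZ(s)=\sum_{\xi\in\Z^3}\hH_\infty(s,\xi)\,\hH_\fin(s,\xi).
\end{equation}
If moreover $s\in[a,a+1]$, then, with a constant independent of $s$,
\begin{equation}\label{eq:lower}
\zZ(s)\gg\hH_\fin(s,0).
\end{equation}
\end{prop}

\begin{proof}
By periodicity, $\hH_p(s,\xi)$ is the sum of $H_p^{-s}\psi_p(f_\xi)$ over
$(\Q_p/\Z_p)^3$. Since $\Q/\Z=\bigoplus_p\Q_p/\Z_p$, multiplying out gives
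$$
\hH_\fin(s,\xi)=\sum_{\br\in(\Q/\Z)^3}H_\fin(\br)^{-s}e^{2\pi if_\xi(\br)},
$$
and the hypothesis says that this sum converges absolutely. Grouping the terms
of $\zZ(s)$ by classes modulo $\Z^3$ gives \eqref{eq:fold}. The upper bound for
$\Theta$ now yields absolute convergence, and the lower bound yields
\eqref{eq:lower}. Inserting the absolutely convergent Fourier series of
$\Theta$ into \eqref{eq:fold} yields \eqref{eq:expansion}.
\end{proof}

\section{Euler products}\label{sect:euler}

\begin{nota}
Put $\cA_0(\xi)=\{\al\mid d_\al(\xi)=0\}$, so that $\cA_0(0)=\cA$. Put
$q(\xi)=M\prod_\al q_\al(\xi)$ for $\xi\ne0$, and $q(0)=M$.

Let $F_\al$ be the algebraic closure of $\Q$ in $\Q(D_\al)$, and let
$\nu_\al(p)$ be the number of its prime ideals of norm $p$. Its Dedekind zeta
function $\zeta_\al=\prod_p\zeta_{\al,p}$ is holomorphic in the plane except
for a simple pole at $1$. For $s\in\sT$,
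\begin{equation}\label{eq:dedekind}
\zeta_{\al,p}(1+w_\al)^{-1}=1-\nu_\al(p)p^{-1-w_\al}+O(p^{-3/2}).
\end{equation}
If $D_\al$ is geometrically irreducible, then $\nu_\al(p)=1$ and $\zeta_\al$ is
Riemann's function.
\end{nota}

We use the estimates of Lang and Weil \cite{LW}. A subvariety of dimension $r$
and bounded degree in a fixed projective space has $O(p^r)$ points over $\F_p$,
and $p^r+O(p^{r-1/2})$ points if it is geometrically irreducible. For almost
all $p$, the reduction of $D_\al$ is a disjoint union of surfaces, one for each
prime of $F_\al$ above $p$, each geometrically irreducible over the residue
field of that prime. Hence
\begin{equation}\label{eq:LW}
\#D_\al(\F_p)=\nu_\al(p)p^2+O(p^{3/2}),\qquad
\#(D_\al\setminus W_\al)(\F_p)=O(p).
\end{equation}

\begin{prop}\label{prop:local}
Uniformly for $s\in\sT$, we have $\hH_p(s,\xi)\ll1$ if $p\nmid M$, and
$$
\hH_p(s,\xi)=1+\sum_{\al\in\cA_0(\xi)}\nu_\al(p)p^{-1-w_\al}+O(p^{-5/4})
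\qquad\text{if }p\nmid q(\xi).
$$
\end{prop}

\begin{proof}
Split $X(\Q_p)=X(\Z_p)$ into residue discs, one for each $P\in X(\F_p)$. By
Hensel's lemma, a chart containing $P$ identifies the disc with a coset of
$(p\Z_p)^3$, and on the disc the value modulo $p^n$ of a regular function on
the chart depends only on $t$ modulo $p^n$. The discs with $P\notin D$ make up
$\Z_p^3$ and contribute $1$.

\emph{Discarding small sets.} Call the integral of $|H_p^{-s}|$ over a set its
mass. We have $\int_{p^j\Z_p}|t|_p^{-1/4}dt\ll p^{-3j/4}$. By
\eqref{eq:measure}, if $P$ lies on exactly $k$ components of $D$, its disc has
mass $O(p^{-3+k/4})$. There are $O(p^{3-k})$ such points. This proves the first
assertion. It also shows that each of the following sets has mass
$O(p^{-3/2})$:
\begin{itemize}
\item the union of the discs with $k\ge2$;
\item the union, over the discs with $k=1$, of the parts where $p^2\mid t_\al$
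for the component $D_\al$ through $P$;
\item any union of $O(p)$ discs with $k=1$.
\end{itemize}
Fix $\al$, and write $d=d_\al(\xi)$ and $u=u_{\al,\xi}$. By \eqref{eq:LW} we
need only consider $P\in(D_\al\cap W_\al)(\F_p)$. If $d>0$,
Lemma~\ref{lemm:zeros} lets us also require $u(P)\ne0$. This leaves
$\nu_\al(p)p^2+O(p^{3/2})$ points $P$, and in each disc only the shell
$|t_\al|_p=1/p$. The shell contributes
$$
(1-p^{-1})\,p^{-3-w_\al}\,\mu_P,
$$
where $\mu_P$ is the mean of $\psi_p(f_\xi)$ over it with respect to $dt$. It
therefore suffices to show that $\mu_P=1$ if $d=0$, and that $\mu_P\ll1/p$ if
$d>0$.

\emph{The mean over a shell.} If $d=0$, then $f_\xi$ takes values in $\Z_p$,
so $\mu_P=1$. Otherwise $f_\xi=u/t_\al^d$ with $u$ a unit on the disc. Cut the
shell into $p-1$ pieces of equal volume according to the residue
$\lambda\in\F_p^\times$ of $t_\al/p$.

If $d=1$, then $\psi_p(f_\xi)$ equals $\exp(2\pi i\,u(P)\lambda^{-1}/p)$ on
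the piece $\lambda$. Hence $\mu_P=-1/(p-1)$.

If $d\ge2$, multiply the coordinate $t_\al$ by $1+p^{d-1}$. This preserves each
piece and its measure. It does not change $t$ modulo $p^d$, so it does not
change $u$ modulo $p^d$. Since
$$
(1+p^{d-1})^{-d}\equiv1-dp^{d-1}\pmod{p^d},
$$
it multiplies $\psi_p(f_\xi)$ on the piece $\lambda$ by the constant
$\exp(-2\pi i\,d\,u(P)\lambda^{-d}/p)$. This constant is not $1$, because
$p\nmid d$. So the integral over each piece vanishes, and $\mu_P=0$.
\end{proof}

\begin{coro}\label{coro:euler}
For $\Re(s)>a$ the product $\hH_\fin(s,\xi)$ converges, and
$$
\hH_\fin(s,\xi)=E(s,\xi)\prod_{\al\in\cA_0(\xi)}\zeta_\al(1+w_\al),
$$
where $E(s,\xi)$ is holomorphic on $\sT$. On each compact subset of $\sT$ it is
bounded by a polynomial in $|\xi|$. Moreover $E(a,0)>0$.
\end{coro}

\begin{proof}
Define $E=\prod_pE_p$, with
$$
E_p(s,\xi)=\hH_p(s,\xi)\prod_{\al\in\cA_0(\xi)}\zeta_{\al,p}(1+w_\al)^{-1}.
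$$
By Proposition~\ref{prop:local} and \eqref{eq:dedekind}, $E_p=1+O(p^{-5/4})$
for $p\nmid q(\xi)$. So the product converges absolutely to a holomorphic
function on $\sT$. The stated formula follows, since all $\Re(w_\al)$ are
positive when $\Re(s)>a$.

On a compact set, all $|E_p|$ are bounded by one constant $C\ge1$: use
Proposition~\ref{prop:local} for $p\nmid M$ and Lemma~\ref{lemm:integrable} for
$p\mid M$. As $q(\xi)$ has at most $\log_2q(\xi)$ prime factors,
$E\ll q(\xi)^{\log_2C}$. This is polynomially bounded by
Lemma~\ref{lemm:zeros}. Finally, every $E_p(a,0)$ is positive, hence so is
their absolutely convergent product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{coro:euler}, Proposition~\ref{prop:expansion} applies for
$\Re(s)>a$. Grouping the terms of \eqref{eq:expansion} gives
\begin{equation}\label{eq:final}
\zZ(s)=\sum_{A\subseteq\cA}\ \prod_{\al\in A}\zeta_\al(1+w_\al)
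\sum_{\xi:\ \cA_0(\xi)=A}\hH_\infty(s,\xi)E(s,\xi).
\end{equation}
The inner sums are holomorphic on $\sT$, because $\hH_\infty$ decays faster
than any power of $|\xi|$ while $E$ grows at most polynomially. The only pole
of $\zeta_\al(1+w_\al)$ is a simple one at $s=\kappa_\al/l_\al$. This point is
$a$ for the $b$ indices $\al\in\cB$, and is smaller than $a$ for the others.
Therefore $\Phi(s)=(s-a)^b\zZ(s)$ is holomorphic on a half-plane
$\Re(s)>a-\epsilon$.

As $s$ decreases to $a$ along the real axis, \eqref{eq:lower} gives
$$
\zZ(s)\gg E(s,0)\prod_{\al\in\cA}\zeta_\al(1+w_\al)\gg(s-a)^{-b}.
$$
Hence $\Phi(a)>0$. The first assertion follows, with
$$
\tau(\cL)=\frac{\Phi(a)}{c(L)},\qquad h(s)=\frac{\Phi(s)-\Phi(a)}{s-a}.
$$

The second follows from Delange's theorem \cite{De}, which reads as follows.
Let $\lambda_n$ be positive numbers such that $\sum\lambda_n^{-s}$ converges
for $\Re(s)>a>0$. Suppose that, for an integer $b\ge1$, the function
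$(s-a)^b\sum\lambda_n^{-s}$ extends holomorphically to a neighbourhood of
$\Re(s)\ge a$, with value $C>0$ at $a$. Then
\[
\#\{n\mid\lambda_n\le B\}\sim\frac{C}{a\,(b-1)!}\,B^a(\log B)^{b-1}.
\qedhere
\]
\end{proof}

\begin{coro}\label{coro:constant}
Let $X$ and $\cL$ be as in Theorem~\ref{thm:main}, with no condition on $D$.
Let $\Xi$ be the group of $\xi\in\Z^3$ such that $f_\xi$ has no pole along any
$D_\al$ with $\al\in\cB$. Then
$$
\tau(\cL)=\prod_{\al\in\cB}\Res_{1}\zeta_\al\cdot
\sum_{\xi\in\Xi}\hH_\infty(a,\xi)
\prod_p\Big(\hH_p(a,\xi)\prod_{\al\in\cB}\zeta_{\al,p}(1)^{-1}\Big).
$$
For $L=-K_X$ this is Peyre's Tamagawa number.
\end{coro}

\begin{proof}
Neither side is changed by the resolution in Lemma~\ref{lemm:snc}. In
\eqref{eq:final}, only the sets $A\supseteq\cB$ contribute to $\Phi(a)$. For
$\al\in A\setminus\cB$, the Euler product of $\zeta_\al(1+w_\al)$ converges
absolutely at $s=a$ and cancels the corresponding factors of $E$. For
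$\al\in\cB$ we have $w_\al=l_\al(s-a)$, which accounts for $c(L)$. This gives
the formula.

If $L=-K_X$, then $a=1$ and $\cB$ consists of all boundary components of the
original $X$. A nonconstant function has a pole, so $\Xi=0$. With
$\sigma=\omega^{-1}$, the measures $H_v^{-1}d\bx$ are the local measures of
\cite{Pe}. The geometric boundary components are a basis of
$\Pic(X_{\overline\Q})$, so its Artin $L$-function is $\prod_\al\zeta_\al$.
Thus the formula is the Tamagawa volume of $\prod_vX(\Q_v)$, in which $\Q^3$ is
dense.
\end{proof}

\section{Example: $\PP^3$}\label{sect:example}

Left and right multiplications are affine maps of $\A^3$, so they extend to
$\PP^3$. Take $L=\mathcal O(1)$, with
$$
H_p(\bx)=\max(1,|x_1|_p,|x_2|_p,|x_3|_p),\qquad
H_\infty(\bx)=(1+|\bx|^2)^{1/2}.
$$
Here $a=4$ and $b=1$. For $\Re(s)>3$ we have
$$
H_p^{-s}=(1-p^{-s})\sum_{j\ge0}p^{-js}\,\mathbf 1_{p^{-j}\Z_p^3},
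\qquad
\hH_p(s,\xi)=(1-p^{-s})\sum_{j\ge0,\ p^j\mid\xi}p^{j(3-s)}.
$$
So \eqref{eq:expansion} becomes
$$
\zZ(s)=\frac{\zeta(s-3)}{\zeta(s)}\,\hH_\infty(s,0)
+\frac1{\zeta(s)}\sum_{\xi\ne0}\hH_\infty(s,\xi)\sum_{n\mid\xi}n^{3-s}.
$$
The second term is holomorphic at $s=4$. The first has residue
$\pi^2/\zeta(4)$ there, in agreement with \cite[Section 5]{ST1}.

\begin{rem}
One blow-up of $\PP^3$ is enough to make $\Xi$ infinite. Let $X$ be the closure
of $\bG$ in $\PP^3\times\PP^1$, where the map to $\PP^1$ is the homomorphism
$g(x,z,y)\mapsto x$. This is the blow-up of a line at infinity, and it is
bi-equivariant. Its boundary consists of the strict transform $D_1$ of the
plane at infinity and the exceptional divisor $D_2$, with $\kappa=(4,3)$. For
$L=\mathcal O(1,1)$ we have $l=(2,1)$, so $a=3$ and $\cB=\{2\}$. The linear
forms without a pole along $D_2$ are the multiples of $x$, and $\Xi\cong\Z$.
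The constant $\tau(\cL)$ is then given by an infinite series of Euler products,
and \eqref{eq:lower} shows that it is positive without our examining the terms
with $\xi\ne0$.
\end{rem}

\end{document}
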